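# Uniqueness of glued Anosov flows by continuation of heteroclinic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béguin and Yu proved that strongly isotopic gluings of hyperbolic plugs give orbitally equivalent flows, provided both flows are transitive Anosov flows on orientable manifolds. We give a short proof. Heteroclinic orbits of the plug's invariant set cannot escape to infinity during the isotopy, so they persist by a one-dimensional degree argument. They form a dense grid in the orbit space, and this grid determines the flow. The proof does not use orientability, and it also covers the non-transitive flows built by the Béguin–Bonatti–Yu gluing theorem.

## 1. Introduction

A *hyperbolic plug* $(U,X)$ is a compact, possibly disconnected 3-manifold $U$ with a nonsingular $C^1$ vector field $X$ transverse to $\partial U$, whose maximal invariant set $\Lambda$ is hyperbolic of saddle type. The boundary splits into an entrance $\partial^{in}U$ and an exit $\partial^{out}U$. These carry the one-dimensional laminations
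$$L^s=W^s(\Lambda)\cap\partial^{in}U,\qquad L^u=W^u(\Lambda)\cap\partial^{out}U.$$

A diffeomorphism $\psi:\partial^{out}U\to\partial^{in}U$ is *strongly transverse* if $L^s$ and $\psi(L^u)$ are transverse and every component of the complement of their union is a *rectangle*: a disc bounded by four arcs lying alternately in the two laminations. A *strong isotopy* is a continuous path $(X_t,\psi_t)_{t\in[0,1]}$ of hyperbolic plugs on $U$ with strongly transverse gluing maps. We write $Y_t$ for the flow induced on $M_t=U/\psi_t$. An *orbital equivalence* is a homeomorphism taking oriented orbits to oriented orbits.

**Theorem.** *Let $(X_t,\psi_t)_{t\in[0,1]}$ be a strong isotopy such that $Y_0$ and $Y_1$ are Anosov. Assume that $Y_0$ is transitive or, more generally, that the laminations $L^s$ and $L^u$ of $X_0$ are nowhere dense. Then $Y_0$ and $Y_1$ are orbitally equivalent.*

Transitivity implies the more general condition, because periodic orbits are then dense and they avoid $L^s$ and $L^u$. The condition also holds when $\Lambda$ contains no attractor or repeller, since a basic set that is not an attractor has meagre stable set. Thus it holds for all flows produced by the gluing theorem of [BBY]. The intermediate flows $Y_t$ need not be Anosov.

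**Previous results.** Béguin, Bonatti and Yu raised the uniqueness question in [BBY, Question 1.7]. Barbot [Ba2] had earlier treated the generalized Bonatti–Langevin flows.

Béguin and Yu [BY, Theorem 1.2] proved the theorem for transitive flows on orientable manifolds. They code the orbits that cross the gluing surface infinitely often. They then compare orders on symbolic spaces and leaf spaces, tracking the orientation behaviour of the return maps. Finally they extend the resulting conjugacy twice: first to the whole lifted surface, and then across the lift of $\Lambda$ by an argument about ends.

Barthelmé and Paulet [BP] recently proved a broader uniqueness theorem for gluings of transitive pseudo-Anosov flows, which also applies to the gluings of [BBY]. They compare free homotopy classes of periodic orbits using chains of lozenges, and rely on the classification theorem of Barthelmé, Frankel and Mann [BFM].

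**What is new.** We follow only orbits that cross the gluing surface *finitely* many times, and we follow them through the intermediate flows. Their order is preserved simply because two of them cannot collide. Orbits of $\Lambda$ are included from the start. This removes the symbolic conjugacy, the orientation bookkeeping and the separate extension across $\Lambda$. It needs no lozenges and no classification by free homotopy data. The weaker hypotheses come at no extra cost except the short Lemma 3.

We share with [BY] the reduction to a fixed plug, the use of complementary regions of the lifted laminations, and extension by order and density. Our last step is also Barbot's criterion, whose short proof we include. No result of [BY] or [BP] is used.

## 2. Standard facts

**(F1) Plugs** [BBY, §§2.1, 2.3]. The points whose forward orbit never leaves $U$ form the lamination $W^s(\Lambda)$. Its leaves are the weak stable manifolds of orbits of $\Lambda$; they are $C^1$, with continuously varying tangent planes. The same holds for $W^u(\Lambda)$ in backward time. Every half-leaf of $L^s$ or $L^u$ accumulates on a closed leaf, possibly its own.

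**(F2) Structural stability** [BBY, §2.1]. If $(U,X)$ is a hyperbolic plug and $X'$ is sufficiently $C^1$-close to $X$, there is an orbital equivalence $(U,X)\to(U,X')$ as $C^0$-close to the identity as desired. Orbital equivalences preserve weak stable and weak unstable manifolds.

**(F3) Small isotopies** [EK]. The homeomorphism group of a closed surface is locally contractible. In particular, sufficiently close homeomorphisms are joined by a small isotopy.

**(F4) Orbit spaces** [Ba1, Fe1]. The lift of an Anosov flow to the universal cover of a closed connected 3-manifold is conjugate to the translation flow on $O\times\mathbb R$, where the orbit space $O$ is a plane. The weak foliations induce two transverse foliations of $O$.

**(F5) Transverse surfaces** [Br, Fe2]. A closed connected surface transverse to a three-dimensional Anosov flow is a $\pi_1$-injective torus or Klein bottle. (The non-orientable case follows by passing to a finite cover.)

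We also use that the leaves of a foliation of the plane are properly embedded lines, and that leaves of two transverse foliations of the plane meet at most once.

## 3. No escape to infinity

Lift $L^s$ to the universal cover of a component of $\partial^{in}U$. A *stable cell* is either a leaf of the lifted lamination or a *gap*, meaning a component of its complement. Define *unstable cells* in the same way from $L^u$. "Bounded" means relatively compact.

Fix $t$, and identify $\partial^{out}U$ with $S=\partial^{in}U$ by $\psi_t$. By (F2), all the plugs in the path are orbitally equivalent. Hence the laminations $L^s,L^u$ of $X_t$ are nowhere dense, and they extend to topological foliations $F^s,F^u$ of $S$. For $t=0,1$, take the traces of the weak foliations of $Y_t$. For other $t$, transport those of $Y_0$ by an orbital equivalence of plugs; we do not claim that these two foliations are transverse.

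In particular, each component of $S$ is covered by a plane $P$, in which all lifted leaves are properly embedded lines. Give $P$ a metric lifted from $S$.

**Lemma 1.**

(a) *In $P$, a lifted leaf of $L^s$ and a lifted leaf of $L^u$ meet at most once.*

(b) *Every half-leaf of $F^u$ meets $L^s$, and every half-leaf of $F^s$ meets $L^u$.*

(c) *There is $\varepsilon>0$ such that, for every stable cell $A$ and unstable cell $B$ in $P$, the set $\{x\in A: d(x,B)<\varepsilon\}$ is bounded.*

*Proof.* (a) Otherwise an arc $\alpha$ of a stable leaf meets some unstable leaf exactly at its two endpoints. Together with an arc $\beta$ of that unstable leaf, it bounds a disc. The stable lamination meets this disc in arcs with both ends on $\beta$, and these arcs form a compact family by transversality. Replace $\alpha$ by one that cuts off a shortest subarc of $\beta$. The interior of the new disc misses the stable lamination.

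Now do the same with the unstable arcs in the new disc, all of which have both ends on $\alpha$. We obtain a complementary component with two sides, contradicting strong transversality.

(b) A half-leaf of $F^u$ missing $L^s\cup L^u$ would lift into a single rectangle. This is impossible because lifted leaves are proper.

Suppose a half-leaf in $L^u$ misses $L^s$. It accumulates on a closed leaf $c$ of $L^u$, which also misses $L^s$ by transversality. The holonomy of $F^u$ twice around $c$ is increasing, so through each point near $c$, one of the two half-leaves stays near $c$. Choosing such a point outside the nowhere dense set $L^u$ contradicts the first case. The other assertion is symmetric.

(c) We first show that $A\cap B$ is bounded. If both cells are leaves, use (a).

Suppose one is a leaf and the other a gap. By (b), a component of $A\cap B$ is a bounded arc ending on two leaves of the other lamination. By (a), the leaf never crosses these two leaves again, so it never re-enters the gap.

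Suppose both are gaps. A component of $A\cap B$ is a rectangle $R$, with sides on stable leaves $\ell,\ell'$ and unstable leaves $m,m'$. Then $A$ lies in the band between $\ell$ and $\ell'$, and $B$ lies in the band between $m$ and $m'$. By (a), the two bands intersect exactly in $R$. So $A\cap B=R$.

Now cover $S$ by finitely many small topological charts in which $L^s$ is a union of horizontals and $L^u$ is a union of verticals. (Locally the two laminations are families of graphs of small slope over two axes; interpolate linearly between neighbouring graphs.) If $A$ and $B$ both meet a lifted chart, then $A$ contains a horizontal and $B$ a vertical, so $A\cap B$ meets that chart. Take $\varepsilon$ smaller than a Lebesgue number of the lifted cover. The set in (c) then lies within bounded distance of $A\cap B$. ∎

For a fixed plug, call a path of homeomorphisms $\phi_t:\partial^{out}U\to\partial^{in}U$ *proper* if
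$$\bigcup_{t\in[0,1]}\bigl(A\cap\hat\phi_t(B)\bigr)\quad\text{is bounded}\tag{1}$$
for every continuous lift $\hat\phi_t$ to universal covers of boundary components, every stable cell $A$ and every unstable cell $B$. Properness is preserved by reversal, concatenation and conjugation by orbital equivalences.

**Lemma 2.** *There are an orbital equivalence $h:(U,X_0)\to(U,X_1)$ and a path from $\psi_0$ to $h^{-1}\psi_1h$ that is proper for $X_0$.*

*Proof.* Write $\tau\sim t$ if the statement holds with $\tau,t$ in place of $0,1$. This is an equivalence relation on $[0,1]$. By Lemma 1(c), every path starting at $\psi_\tau$ and staying sufficiently $C^0$-close to it is proper for $X_\tau$. For $t$ near $\tau$, (F2) gives $h$ with $h^{-1}\psi_th$ close to $\psi_\tau$, and (F3) joins these two maps by such a path. The equivalence classes are therefore open, so there is only one. ∎

**Lemma 3.** *For $i=0,1$, the weak stable leaves of $Y_i$ through $\Lambda$ have dense union in $M_i$. So do the weak unstable leaves through $\Lambda$.*

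*Proof.* By Lemma 1(b), transversality and compactness, the arcs of $F^u$ in $S\setminus L^s$ have uniformly bounded length.

If the first assertion fails, some compact strong unstable arc $J$ misses both $S$ and all weak stable leaves through $\Lambda$. By (F1), every forward orbit from $J$ crosses $S$ infinitely often. The $n$-th crossing map immerses $J$ as an arc of $F^u$ in $S\setminus L^s$. The crossing times tend uniformly to infinity with $n$, so by uniform expansion the lengths of these arcs do too. This is a contradiction. Reverse time for the second assertion. ∎

## 4. Heteroclinic orbits persist

From now on we use the single plug $(U,X_0)$ and the proper path $(\phi_t)$ of Lemma 2. We identify $U/\phi_1$ with $M_1$ by $h$. Treating components separately, we may assume that $M_0$ is connected. Put $G=\pi_1(M_0)$.

Cut the universal cover $\widetilde M_0$ along all lifts of the gluing surface. This gives a $G$-cover $\hat U$ of $U$, whose boundary components are planes by (F5). Hats denote lifts to $\hat U$.

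We have $\widetilde M_0=\hat U/\hat\phi_0$ for a $G$-equivariant lift $\hat\phi_0$. Lifting the path gives equivariant homeomorphisms $\hat\phi_t$. Absorbing the isotopy in a collar shows that $\hat U/\hat\phi_1$ is homeomorphic to $\widetilde M_0$. It is therefore the universal cover $\widetilde M_1$, again with deck group $G$. Let $O_0,O_1$ be the two orbit spaces.

A *segment* is a maximal orbit of the lifted vector field in $\hat U$. A *$t$-orbit* is a maximal chain of segments joined by $\hat\phi_t$. Following segments from entrance to exit defines a homeomorphism
$$\theta:\partial^{in}\hat U\setminus\hat L^s\longrightarrow\partial^{out}\hat U\setminus\hat L^u.$$
It is independent of $t$ and takes stable gaps to unstable gaps.

Let $u\subset\hat U$ be the weak unstable manifold of an orbit of $\hat\Lambda$, and let $E(u)$ be its space of segments, with the quotient topology. For $i=0,1$, the $i$-orbits beginning with a segment in $u$ are exactly those backward asymptotic to that orbit of $\hat\Lambda$. They form an unstable leaf $u_i\subset O_i$. The natural bijection $E(u)\to u_i$ is a homeomorphism, because $u\setminus\partial\hat U$ is open in the corresponding weak leaf of $\widetilde M_i$. In particular $E(u)\cong\mathbb R$.

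Likewise, each weak stable manifold $s\subset\hat U$ of an orbit of $\hat\Lambda$ gives a stable leaf $s_i\subset O_i$. Call the leaves $u_i,s_i$ *marked*. The correspondences $u_0\mapsto u_1$ and $s_0\mapsto s_1$ are $G$-equivariant bijections between marked leaves.

**Proposition 4.** *The leaves $u_0$ and $s_0$ meet if and only if $u_1$ and $s_1$ meet. The resulting bijection*
$$\delta:u_0\cap s_0\longmapsto u_1\cap s_1$$
*between intersection points is monotone along every marked leaf.*

*Proof.* In the strip $E(u)\times[0,1]$, consider
$$K_s=\{(e,t):\text{the $t$-orbit beginning with $e$ ends with a segment in $s$}\}.$$
For $i=0,1$, the slice of $K_s$ at $t=i$ is $u_i\cap s_i$, so it has at most one point.

**Claim.** *If $K_s$ meets $t=0$, it contains a compact connected set meeting both $t=0$ and $t=1$.*

The claim gives one implication of the proposition, and reversing the path gives the other. For fixed $u$, the sets $K_s$ are pairwise disjoint. Disjoint compact connected sets crossing a strip, each meeting each boundary line once, occur in the same order on both boundary lines. Indeed, they can be approximated by disjoint paths with the same endpoints. This gives monotonicity along $u_0$, and reversing the flows gives it along stable leaves.

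It remains to prove the claim. Let $(e,0)\in K_s$. If $e\subset\hat\Lambda$, take $\{e\}\times[0,1]$. Otherwise the $0$-orbit beginning with $e$ crosses the lifted surface a finite number $n\ge1$ of times.

*Step 1: one real equation.* At its $j$-th crossing, this orbit passes from an unstable cell $B_j$ to a stable cell $A_j$. The cells $B_1\subset u$ and $A_n\subset s$ are leaves. For $j<n$, the cells $A_j$ and $B_{j+1}=\theta(A_j)$ are gaps. For $(y,t)\in B_1\times[0,1]$, put
$$x_1=\hat\phi_t(y),\qquad x_{j+1}=\hat\phi_t(\theta(x_j)).$$
Let $V\subset B_1\times[0,1]$ be the open set on which, successively, $x_j\in A_j$ for all $j<n$. On $V$, let $f(y,t)$ be the signed distance from $x_n$ to the line $A_n$, in the plane containing both.

The function $f$ is continuous. Its zero set $Z$ maps continuously into $K_s$ when $y$ is replaced by its segment. So it suffices to find a compact connected subset of $Z$ meeting $t=0$ and $t=1$.

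*Step 2: $Z$ is compact.* On $Z$ we have $x_j\in A_j\cap\hat\phi_t(B_j)$ for every $j\le n$. By (1), all the $x_j$ stay in bounded sets. Hence so do $y=\hat\phi_t^{-1}(x_1)$ and the points $\theta(x_j)=\hat\phi_t^{-1}(x_{j+1})$ for $j<n$.

The segment from $x_j$ to $\theta(x_j)$ is an orbit arc of the lifted Anosov flow $\widetilde Y_0$, and its endpoints stay in a compact set. By (F4), its duration is bounded on $Z$.

Given a sequence in $Z$, pass to a subsequence along which $t$, $y$ and all the $x_j$ converge. The limit of $y$ lies in the closed set $B_1$. For $j<n$, the limit of $x_j$ reaches the exit in finite time. It is thus outside $\hat L^s$, and so still in $A_j$. The limit of $(y,t)$ therefore lies in $V$, and hence in $Z$.

*Step 3: continuation.* The function $f(\cdot,0)$ has exactly one zero $y_0$, since $u_0$ and $s_0$ meet exactly once. It changes sign there, because $y\mapsto x_n(y,0)$ locally parametrizes an unstable curve of $\widetilde Y_0$, which is transverse to $A_n$.

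We finish with the continuation argument of Leray and Schauder [LS], in dimension one. Suppose the component of $(y_0,0)$ in $Z$ misses $t=1$. Since $Z$ is compact, some open and closed subset of $Z$ contains $(y_0,0)$ and misses $t=1$. Shrink $V$ so that this subset is the entire zero set. As that set is compact, the degree of $f(\cdot,t)$ over $0$ is independent of $t$. But it is $\pm1$ at $t=0$ and zero at $t=1$, a contradiction. ∎

## 5. Proof of the theorem

### Extending $\delta$ to the orbit spaces

Suppose that two marked stable leaves of $O_i$ both cross two marked unstable leaves. The four leaves bound a compact quadrilateral, which we call a *box*. A leaf entering a box must leave it in both directions and cannot cross a side twice, so it joins opposite sides. The two foliations therefore identify the box with $[0,1]^2$.

By Lemma 3, the interiors of boxes cover $O_i$, and the marked leaves in a box are given by a dense set of values of each coordinate.

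By Proposition 4, the four leaves bounding a box $Q_0\subset O_0$ correspond to four leaves bounding a box $Q_1\subset O_1$. By monotonicity along the sides, the marked leaves crossing $Q_0$ correspond exactly to those crossing $Q_1$. So on the intersection points in $Q_0$,
$$\delta(a,b)=(\alpha(a),\beta(b)),$$
where $\alpha$ and $\beta$ are monotone bijections between dense subsets of $[0,1]$. Such bijections extend uniquely to homeomorphisms of $[0,1]$. Hence $\delta$ extends to a homeomorphism $Q_0\to Q_1$.

By density, these extensions agree where the interiors of boxes overlap, so they define a continuous map $O_0\to O_1$. The same applies to $\delta^{-1}$. By density again, the two extensions are mutually inverse and $G$-equivariant. We have obtained an equivariant homeomorphism $\delta:O_0\to O_1$ taking stable leaves to stable leaves and unstable leaves to unstable leaves.

### Passing to the flows

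Barbot's criterion [Ba1, Théorème 3.4] says that such a homeomorphism is induced by an orbital equivalence. We recall the classical averaging proof, which uses neither transitivity nor orientability.

Write $[x]$ for the orbit of $x$. By (F4),
$$\{(x,y)\in\widetilde M_0\times\widetilde M_1:\delta[x]=[y]\}/G$$
is a principal $\mathbb R$-bundle over $M_0$, so it has a section. This gives a continuous equivariant map $\Phi:\widetilde M_0\to\widetilde M_1$ covering $\delta$. Define the continuous $G$-invariant cocycle $c$ by
$$\Phi(\widetilde Y_0^rx)=\widetilde Y_1^{c(x,r)}\Phi(x).$$

The map $\Phi$ is proper, since it is equivariant for two proper cocompact actions. Take a compact set $C$ whose $G$-translates cover $\widetilde M_0$. By (F4), for large $T$ the set $\widetilde Y_0^T(C)$ misses the compact set $\Phi^{-1}(\Phi(C))$. Then $c(\cdot,T)$ never vanishes. It therefore has constant sign and is bounded away from zero. Set
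$$H(x)=\widetilde Y_1^{a(x)}\Phi(x),\qquad a(x)=\frac1T\int_0^Tc(x,\rho)\,d\rho.$$

The time coordinate of $H(\widetilde Y_0^rx)$, measured from $\Phi(x)$, is $\frac1T\int_r^{r+T}c(x,\rho)\,d\rho$. Its derivative in $r$ is $c(\widetilde Y_0^rx,T)/T$. So $H$ maps each orbit $[x]$ bijectively onto $\delta[x]$. Being a continuous equivariant bijection, it descends to a homeomorphism $M_0\to M_1$ taking orbits to orbits.

This homeomorphism either preserves the direction of all orbits or reverses the direction of all orbits. In the second case it would take stable leaves to unstable leaves, whereas $\delta$ takes stable leaves to stable leaves. Hence it is an orbital equivalence from $Y_0$ to $Y_1$. ∎

## References

- **[Ba1]** T. Barbot, *Caractérisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles*, Ergodic Theory Dynam. Systems 15 (1995), 247–270.
- **[Ba2]** T. Barbot, *Generalizations of the Bonatti–Langevin example of Anosov flow and their classification up to topological equivalence*, Comm. Anal. Geom. 6 (1998), 749–798.
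- **[BBY]** F. Béguin, C. Bonatti, B. Yu, *Building Anosov flows on 3-manifolds*, Geom. Topol. 21 (2017), 1837–1930. Section numbers refer to arXiv:1408.3951.
- **[BFM]** T. Barthelmé, S. Frankel, K. Mann, *Orbit equivalences of pseudo-Anosov flows*, Invent. Math. (2025); arXiv:2211.10505.
- **[BP]** T. Barthelmé, N. Paulet, *Uniqueness of gluings and virtual finiteness of pseudo-Anosov flows on graph manifolds*, arXiv:2608.13526 (2026).
- **[Br]** M. Brunella, *Separating the basic sets of a nontransitive Anosov flow*, Bull. London Math. Soc. 25 (1993), 487–490.
- **[BY]** F. Béguin, B. Yu, *A uniqueness theorem for transitive Anosov flows obtained by gluing hyperbolic plugs*, Algebr. Geom. Topol. 23 (2023), no. 6; arXiv:1905.08989.
- **[EK]** R. Edwards, R. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971), 63–88.
- **[Fe1]** S. Fenley, *Anosov flows in 3-manifolds*, Ann. of Math. 139 (1994), 79–115.
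- **[Fe2]** S. Fenley, *One sided branching in Anosov foliations*, Comment. Math. Helv. 70 (1995), 248–266.
- **[LS]** J. Leray, J. Schauder, *Topologie et équations fonctionnelles*, Ann. Sci. École Norm. Sup. 51 (1934), 45–78.
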